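\documentclass[11pt,leqno]{article}

\usepackage[a4paper, right=20mm, left=20mm, top=20mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\pa}{\mathrm{par}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Cokernels and invariant factors for graded Cartan matrices\\of symmetric groups and Hecke algebras}
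\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\cH_n$ be an Iwahori--Hecke algebra of the symmetric group $S_n$ over a field, of quantum characteristic $\ell\geq 2$. We prove that the graded Cartan matrix of every block of $\cH_n$ is equivalent over $\Z[v,v^{-1}]$ to an explicit diagonal matrix. This settles the graded version of the K\"ulshammer--Olsson--Robinson conjecture, proposed by Evseev and Tsuchioka. We determine the maximal torsion of the cokernel, transport it by plethysm, and use a sum formula to see that the resulting cyclic modules exhaust the cokernel. As a corollary, we obtain the dimensions of the layers of the Jantzen filtrations of the basic representation of $U_v(\widehat{\mathfrak{sl}}_\ell)$.
\end{abstract}

\section*{Introduction}

Let $\cH_n$ be an Iwahori--Hecke algebra of $S_n$ over a field $\F$, of quantum characteristic $\ell\geq 2$. The group algebra $\F S_n$ in characteristic $\ell$ is a special case. By work of J.~Brundan and A.~Kleshchev \cite{BKblocks}, the algebra $\cH_n$ is $\Z$-graded, so each block $B$ has a \emph{graded Cartan matrix} $C_B$ with entries in $\cA=\Z[v,v^{-1}]$. No general formula is known for these entries. However, $C_B$ is a Gram matrix of the Shapovalov form on a weight space of the basic representation of $U_v(\widehat{\mathfrak{sl}}_\ell)$, see \cite{BKgraded}, and one may hope to determine it up to invertible row and column operations.

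At $v=1$, the determinant of $C_B$ was computed in \cite{BKCartan}. The invariant factors were the subject of a conjecture of B.~K\"ulshammer, J.~Olsson and G.~Robinson \cite{KOR}, which was refined and proved in special cases in \cite{Hill,BessenrodtHill}, and proved in general by A.~Evseev \cite{Evseev}. The graded determinant was found by S.~Tsuchioka \cite{Tsuchioka}, and invariant factors over $\Q[v,v^{-1}]$ were conjectured in \cite{ASY}. Since $\cA$ is not a principal ideal domain, there is no general reason why $C_B$ should be equivalent to a diagonal matrix over $\cA$ itself. A.~Evseev and S.~Tsuchioka \cite{ET} conjectured that it is, and they predicted the diagonal entries. They verified their prediction over $\Q[v,v^{-1}]$, and over $\Z[\theta,\theta^{-1}]$ after specializing $v$ to a non-zero rational number $\theta$. To our knowledge, these have been the strongest results on the problem.

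In this paper, we prove the conjecture. Write $q=v^2$. For $k,t\geq 1$, let $\ell_k=\ell/\gcd(\ell,k)$ and let $t^*$ be the largest divisor of $t$ that is coprime to $\ell_k$. For a partition $\lambda$ with $m_k(\lambda)$ parts equal to $k$, we set
\[ \gamma_{k,t}=\frac{1-q^{\ell t}}{1-q^{\gcd(\ell,k)\, t^*}}\in\Z[q] \qquad\text{and}\qquad I_\ell(\lambda)=\prod_{k\geq 1}~\prod_{t=1}^{m_k(\lambda)}\gamma_{k,t}. \]
Up to powers of $v$, these are the products of quantum integers that appear in \cite{ET}.
\medskip

\noindent
\textbf{Block formula.} \textit{Let $B$ be a block of $\cH_n$ of weight $d$. Then $C_B$ is equivalent over $\cA$ to the diagonal matrix with entries $I_\ell(\lambda^{(1)})$, where $(\lambda^{(1)},\ldots,\lambda^{(\ell-1)})$ runs through the $(\ell-1)$-tuples of partitions of total size $d$.}
\medskip

Taking all blocks together, we get a formula of the shape proposed in \cite{KOR}.
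\medskip

\noindent
\textbf{Graded KOR formula.} \textit{The graded Cartan matrix of $\cH_n$ is equivalent over $\cA$ to the diagonal matrix with entries
\[ r_\ell(\mu)=\prod_{k\geq 1}~\prod_{t=1}^{\lfloor m_k(\mu)/\ell\rfloor}\gamma_{k,t}, \]
where $\mu$ runs through the partitions of $n$ with no part divisible by $\ell$.}
\medskip

The plan of the proof has parallels with J.~Gruber's study of the Jantzen filtration of Weyl modules, see Section 5 in \cite{Gruber}. There, the Jantzen sum formula and the length of the filtration are treated as two invariants of one module, the cokernel of the canonical map from a Weyl module to its dual. The first measures the size of the cokernel and the second its maximal torsion. Information about the cokernel is then carried from one highest weight to the next by a wall-crossing functor, which is compatible with the canonical maps.

We study the analogous cokernel for the basic representation. By a known reduction, recalled in Section \ref{sec:reduction}, the canonical map can be replaced by an endomorphism $\Pi_\ell$ of the ring of symmetric functions. Section \ref{sec:sum} contains the sum formula for its cokernel. In Section \ref{sec:torsion}, we find the maximal torsion, together with a symmetric function that attains it and has a prescribed coefficient equal to $1$. The existence of such a function can be checked one maximal ideal at a time, and this is what allows us to work over $\cA$. In Section \ref{sec:transport}, plethysm takes the role of wall-crossing and carries this one function to a basis, which diagonalizes $\Pi_\ell$ by the sum formula. The two formulas are deduced in Section \ref{sec:formulas}. We do not use the results of \cite{Evseev}, so setting $v=1$ also gives a short proof of the ungraded statement.

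\begin{Corollary*}
Let $B$ be a block of $\cH_n$ of weight $d$. The cokernel of $C_B$ is a direct sum of cyclic $\cA$-modules, and its annihilator is generated by $I_\ell(1^d)$.
\end{Corollary*}

The consequences for Jantzen filtrations are stated in Corollary \ref{cor:Jantzen}. We work through the case $\ell=2$ in small degrees in Section \ref{sec:example}.

\section*{Notation}

Two square matrices $M$ and $M'$ over a commutative ring are \emph{equivalent} if $M'=XMY$ for invertible matrices $X$ and $Y$. We use the same word for endomorphisms of free modules of finite rank. The entries of $C_B$ are the graded multiplicities of the graded simple $B$-modules in their graded projective covers. A different choice of grading shifts gives an equivalent matrix. The blocks of $\cH_n$ are indexed by the $\ell$-cores $\kappa$ with $n=\abs{\kappa}+\ell d$ for some $d\geq 0$, and $d$ is the \emph{weight} of the block.

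Let $A=\Z[q,q^{-1}]\subseteq\cA$ and $(\ell)_q=1+q+\cdots+q^{\ell-1}$. For $N\geq 1$, we denote by $\Phi_N\in\Z[q]$ the $N$-th cyclotomic polynomial and by $\nu_N$ the $\Phi_N$-adic valuation on $\Q(q)$. Thus $\nu_N(1-q^a)$ is $1$ if $N\mid a$ and $0$ otherwise, for $a\geq 1$. We write $\pa(n)$ for the number of partitions of $n$, which is zero for $n<0$, and $\unrhd$ for the dominance order.

Let $\Lambda_\Z$ be the ring of symmetric functions in $x_1,x_2,\ldots$ and let $\Lambda=A\otimes\Lambda_\Z=\bigoplus_d\Lambda_d$. As in Chapter I of \cite{Macdonald}, we write $h_\lambda$, $e_\lambda$, $p_\lambda$ and $s_\lambda$ for the complete, elementary, power sum and Schur functions. The $h_\lambda$ and the $s_\lambda$ are $A$-bases of $\Lambda$, and
\[ s_\lambda\in h_\lambda+\sum_{\mu\rhd\lambda}\Z\, h_\mu. \]
The $A$-algebra involution $\omega$ is given by $\omega(p_r)=(-1)^{r-1}p_r$, and it exchanges $s_{(m)}$ and $s_{(1^m)}$. For $a\in A$, we define an $A$-algebra endomorphism $\Pi_a$ of $\Lambda$ by
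\[ \Pi_a(p_r)=a(q^r)\cdot p_r\qquad\text{for } r\geq 1. \]
If $a=\sum_j a_jq^j$ then $\Pi_a$ sends the series $h(z)=\sum_n h_nz^n$ to $\prod_j h(q^jz)^{a_j}$, so it does preserve $\Lambda$. It commutes with $\omega$. We abbreviate $\Pi_{(\ell)_q}$ by $\Pi_\ell$.

\section{Cartan matrices and symmetric functions} \label{sec:reduction}

Consider the graded ring $\cA\otimes\Lambda_\Z^{\otimes(\ell-1)}$ and write $p_r^{(i)}$ for the power sums in the $i$-th copy of $\Lambda_\Z$. A square matrix $M$ of size $\ell-1$ over $\cA$ defines an $\cA$-algebra endomorphism $\Pi_M$ of this ring by
\[ \Pi_M\big(p_r^{(j)}\big)=\sum_i M_{ij}(v^r)\cdot p_r^{(i)}. \]
Integrality is seen as for $\Pi_a$, and we have $\Pi_{MM'}=\Pi_M\circ\Pi_{M'}$. Let $C$ be the quantized Cartan matrix of type $\mathrm{A}_{\ell-1}$, with entries $v+v^{-1}$ on the diagonal, $-1$ next to the diagonal and $0$ elsewhere.

The following theorem is the only input from representation theory that we need. It combines the description of $C_B$ as a Gram matrix \cite{BKgraded} with the computation of the Shapovalov form in \cite{Tsuchioka}, which rests on \cite{ChariJing}. It is also the starting point of \cite{ET}.

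\begin{Theorem}[Brundan--Kleshchev, Tsuchioka] \label{thm:cite}
Let $B$ be a block of $\cH_n$ of weight $d$. Then $C_B$ is equivalent over $\cA$ to the restriction of $\Pi_C$ to the homogeneous component of degree $d$.
\end{Theorem}

\begin{Corollary} \label{cor:reduction}
The matrix $C_B$ is equivalent over $\cA$ to the restriction of $\Pi_\ell\otimes\mathrm{id}\otimes\cdots\otimes\mathrm{id}$ to the component of degree $d$ in $\cA\otimes\Lambda_\Z^{\otimes(\ell-1)}$.
\end{Corollary}
\begin{proof}
We have $\det C=v^{1-\ell}\cdot(\ell)_q$. Deleting the first column and the last row of $C$ leaves a triangular matrix with $-1$ on the diagonal. Hence $C=X\cdot\diag\big((\ell)_q,1,\ldots,1\big)\cdot Y$ with $X$ and $Y$ invertible over $\cA$. The maps $\Pi_X$ and $\Pi_Y$ are automorphisms that preserve degrees, so the claim follows from Theorem \ref{thm:cite}.
\end{proof}

It remains to diagonalize $\Pi_\ell$ on each $\Lambda_d$. In the next three sections, we allow any $\ell\geq 1$.

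\section{The sum formula} \label{sec:sum}

We start by factorizing the polynomials $I_\ell(\lambda)$. Each $\gamma_{k,t}$ is a product of distinct cyclotomic polynomials.

\begin{Lemma} \label{lem:orders}
Let $N\geq 1$ and $e=\gcd(N,\ell)$. Then $\Phi_N$ divides $\gamma_{k,t}$ if and only if $e\nmid k$ and $N/e\mid t$. In particular,
\[ \nu_N\big(I_\ell(\lambda)\big)=\sum_{k\,:\,e\nmid k}\Big\lfloor\frac{m_k(\lambda)}{N/e}\Big\rfloor. \]
\end{Lemma}
\begin{proof}
Let $g=\gcd(\ell,k)$. The numerator of $\gamma_{k,t}$ is divisible by $\Phi_N$ if and only if $N\mid\ell t$, that is, $N/e\mid t$. Assuming this, we have to show that $N\mid gt^*$ if and only if $e\mid k$.

If $N\mid gt^*$ then $e$ divides $\gcd(gt^*,g\ell_k)=g$, so $e\mid k$. Conversely, if $e\mid k$ then $e\mid g$, so $\ell_k$ divides $\ell/e$. As $N/e$ is coprime to $\ell/e$, it is a divisor of $t$ that is coprime to $\ell_k$. Hence $N/e\mid t^*$ and $N\mid gt^*$.
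\end{proof}

The determinant below is known, see \cite{Tsuchioka,ET}. We include the short proof.

\begin{Lemma}[Sum formula] \label{lem:sum}
For $d\geq 0$, the determinant of $\Pi_\ell$ on $\Lambda_d$ is $\prod_{\lambda\vdash d}I_\ell(\lambda)$.
\end{Lemma}
\begin{proof}
Over $\Q(q)$, the $p_\lambda$ form a basis of eigenvectors, with eigenvalues $\prod_r\big((\ell)_{q^r}\big)^{m_r(\lambda)}$. Both sides are therefore products of cyclotomic polynomials, and it suffices to compare their valuations at each $\Phi_N$. Let $e=\gcd(N,\ell)$. We have $\nu_N\big((\ell)_{q^r}\big)=1$ if $r=kN/e$ for an integer $k$ with $e\nmid k$, and $\nu_N\big((\ell)_{q^r}\big)=0$ otherwise. The number of $\lambda\vdash d$ with $m_r(\lambda)\geq u$ is $\pa(d-ru)$. Hence the valuation of the determinant is
\[ \sum_{k\,:\,e\nmid k}~\sum_{u\geq 1}\pa\big(d-kuN/e\big). \]
On the other side, $\gamma_{k,t}$ occurs as a factor of $I_\ell(\lambda)$ for $\pa(d-kt)$ partitions $\lambda\vdash d$. By Lemma \ref{lem:orders}, it contributes precisely when $e\nmid k$ and $t=uN/e$ for some $u\geq 1$. This gives the same sum.
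\end{proof}

\begin{Corollary} \label{cor:criterion}
Suppose that $\{F_\lambda\mid\lambda\vdash d\}$ is an $A$-basis of $\Lambda_d$ and that $\Pi_\ell(F_\lambda)=I_\ell(\lambda)\cdot G_\lambda$ with $G_\lambda\in\Lambda_d$ for all $\lambda$. Then $\{G_\lambda\mid\lambda\vdash d\}$ is also an $A$-basis of $\Lambda_d$.
\end{Corollary}
\begin{proof}
By Lemma \ref{lem:sum}, the matrix that expresses the $G_\lambda$ in terms of the $F_\lambda$ has determinant $1$.
\end{proof}

\section{The maximal torsion} \label{sec:torsion}

For $m\geq 1$, we write $D_{\ell,m}=I_\ell(1^m)$. With $e=\gcd(N,\ell)$, Lemma \ref{lem:orders} gives
\begin{equation} \label{eq:D}
\nu_N(D_{\ell,m})=\begin{cases}\lfloor me/N\rfloor & \text{if } e>1,\\ 0 & \text{if } e=1.\end{cases}
\end{equation}
We first show that $D_{\ell,m}$ annihilates the cokernel of $\Pi_\ell$ on $\Lambda_m$. To do so, we exhibit an integral map whose composition with $\Pi_\ell$ is this scalar. The same device, due to H.H.~Andersen, is used in \cite{Gruber} to bound the length of the Jantzen filtration of a Weyl module.

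The map $\Pi_\ell$ is invertible over $\Q(q)$. For $n\geq 0$ and a partition $\mu$, let
\[ c_n=\prod_{j=1}^n\frac{1-q^{\ell(j-1)+1}}{1-q^{\ell j}}\qquad\text{and}\qquad c_\mu=\prod_i c_{\mu_i}. \]
The next lemma is a form of the $q$-binomial theorem, compare Section VI.2 in \cite{Macdonald}.

\begin{Lemma} \label{lem:inverse}
With $c(z)=\sum_{n\geq 0}c_nz^n$, we have $\sum_{n\geq 0}\Pi_\ell^{-1}(h_n)\,z^n=\prod_i c(x_iz)$.
\end{Lemma}
\begin{proof}
The relation $(1-q^{\ell n})\,c_n=(1-q^{\ell(n-1)+1})\,c_{n-1}$ says that $(1-z)\,c(z)=(1-qz)\,c(q^\ell z)$. Taking logarithms, we get
\[ \log c(z)=\sum_{r\geq 1}\frac{1-q^r}{1-q^{\ell r}}\cdot\frac{z^r}{r}. \]
Thus $\sum_i\log c(x_iz)=\sum_r\Pi_\ell^{-1}(p_r)\,z^r/r$, and the claim follows from $h(z)=\exp\big(\sum_r p_rz^r/r\big)$.
\end{proof}

\begin{Lemma} \label{lem:poles}
Let $N\geq 1$ and $e=\gcd(N,\ell)$.
\begin{enumerate}
\item[(a)] If $e>1$ then $\nu_N(c_n)=-\lfloor ne/N\rfloor$.
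\item[(b)] If $e=1$ then $\nu_N(c_n)\geq 0$, with equality if $N\mid n$ or $n=1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The denominator of $c_n$ has valuation $\lfloor ne/N\rfloor$. If $e>1$ then $\ell(j-1)+1$ is not divisible by $e$, so the numerator has valuation zero. If $e=1$ then $N$ divides $\ell(j-1)+1$ for exactly one out of any $N$ consecutive values of $j$. So the numerator has valuation at least $\lfloor n/N\rfloor$, with equality if $N\mid n$. Finally, $c_1=1/(\ell)_q$ has valuation zero when $e=1$.
\end{proof}

\begin{Corollary} \label{cor:annihilate}
For $\mu\vdash m$, the element $D_{\ell,m}\cdot c_\mu$ is a product of cyclotomic polynomials. Furthermore,
\[ D_{\ell,m}\cdot\Pi_\ell^{-1}(\Lambda_m)\subseteq\Lambda_m. \]
\end{Corollary}
\begin{proof}
By its definition, $D_{\ell,m}\cdot c_\mu$ is a product of integer powers of cyclotomic polynomials. The exponents are non-negative by \eqref{eq:D} and Lemma \ref{lem:poles}, because $\sum_i\lfloor\mu_ie/N\rfloor\leq\lfloor me/N\rfloor$. Now let $\lambda\vdash m$. By Lemma \ref{lem:inverse}, the coefficient of any monomial in $\Pi_\ell^{-1}(h_\lambda)=\prod_i\Pi_\ell^{-1}(h_{\lambda_i})$ is a sum of elements $c_\mu$ with $\mu\vdash m$. This proves the second claim.
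\end{proof}

The next lemma shows that this bound is attained at every maximal ideal of $A$. The partition that attains it depends on the maximal ideal.

\begin{Lemma} \label{lem:unit}
The polynomials $D_{\ell,m}\cdot c_\mu$, for $\mu\vdash m$, generate the unit ideal of $A$.
\end{Lemma}
\begin{proof}
Let $\mathfrak{m}$ be a maximal ideal of $A$. The field $A/\mathfrak{m}$ is finite, say of characteristic $p$, and the image of $q$ has multiplicative order $n$ for some $n$ prime to $p$. We have $\Phi_N\in\mathfrak{m}$ if and only if $N=np^i$ for some $i\geq 0$. By Corollary \ref{cor:annihilate}, it suffices to find $\mu\vdash m$ such that
\[ \nu_N\big(D_{\ell,m}\cdot c_\mu\big)=0\qquad\text{for all } N=np^i \text{ with } i\geq 0. \]
We write $e=\gcd(N,\ell)$ and use \eqref{eq:D} and Lemma \ref{lem:poles} throughout.

If $\gcd(n,\ell)>1$ then $e>1$ for all $i$, and we take $\mu=(m)$. If $\gcd(n,\ell)=1$ and $p\nmid\ell$ then $e=1$ for all $i$, and we take $\mu=(1^m)$.

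Now suppose that $\gcd(n,\ell)=1$ and $p\mid\ell$. Write $m=an+b$ with $0\leq b<n$ and take $\mu=(an,1^b)$, omitting the first part if $a=0$. For $i=0$, we have $N=n$ and $e=1$, so $D_{\ell,m}$, $c_{an}$ and $c_1$ all have valuation zero. For $i\geq 1$, the number $e>1$ is a power of $p$, so $N/e$ is a multiple of $n$. Therefore
\[ \nu_N(D_{\ell,m})=\lfloor me/N\rfloor=\lfloor ane/N\rfloor=-\nu_N(c_{an}). \]
If $b>0$ then $N/e\geq n>1$, so $\nu_N(c_1)=0$. Hence $\mu$ has the required property.
\end{proof}

\begin{Corollary} \label{cor:theta}
For $\ell,m\geq 1$, there is an element $\Theta_{\ell,m}\in\Lambda_m$ such that $\Pi_\ell(\Theta_{\ell,m})\in D_{\ell,m}\cdot\Lambda_m$ and such that $s_{(m)}$ has coefficient $1$ in the Schur expansion of $\Theta_{\ell,m}$.
\end{Corollary}
\begin{proof}
By Lemma \ref{lem:unit}, we can choose $u_\mu\in A$ with $\sum_{\mu\vdash m}u_\mu D_{\ell,m}c_\mu=1$. Let
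\[ \Theta_{\ell,m}=D_{\ell,m}\cdot\sum_{\mu\vdash m}u_\mu\cdot\Pi_\ell^{-1}(h_\mu). \]
This lies in $\Lambda_m$ by Corollary \ref{cor:annihilate}, and its image under $\Pi_\ell$ is divisible by $D_{\ell,m}$. The coefficient of $s_{(m)}$ in a symmetric function of degree $m$ is its value at $(x_1,x_2,\ldots)=(1,0,0,\ldots)$. By Lemma \ref{lem:inverse}, the value of $\Pi_\ell^{-1}(h_\mu)$ at this point is $c_\mu$. So the value of $\Theta_{\ell,m}$ is $1$.
\end{proof}

\section{Transport by plethysm} \label{sec:transport}

For $r\geq 1$, let $\psi_r$ be the ring endomorphism of $\Lambda$ with $q\mapsto q^r$ and $x_i\mapsto x_i^r$ for all $i$. For a homogeneous element $G\in\Lambda$ of positive degree, the \emph{plethysm} $f\mapsto f[G]$ is the $A$-algebra endomorphism of $\Lambda$ with $p_r[G]=\psi_r(G)$. To see that it preserves $\Lambda$, write $G=\sum_w n_w\cdot w$, where $w$ runs through the monomials in $q^{\pm 1},x_1,x_2,\ldots$ and $n_w\in\Z$. Then $\sum_n h_n[G]\,z^n=\prod_w(1-wz)^{-n_w}$ has integer coefficients.

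\begin{Lemma} \label{lem:commute}
For $f\in\Lambda$ and $a\in A$, we have
\[ \Pi_a\big(f[G]\big)=f\big[\Pi_a(G)\big]\qquad\text{and}\qquad f[a\cdot G]=\big(\Pi_a(f)\big)[G]. \]
\end{Lemma}
\begin{proof}
All four expressions are $A$-algebra homomorphisms in $f$, so after tensoring with $\Q$ it suffices to consider $f=p_r$. The first identity then says that $\Pi_a\circ\psi_r=\psi_r\circ\Pi_a$. This holds because both ring homomorphisms send $q$ to $q^r$ and $p_s$ to $a(q^{rs})\cdot p_{rs}$. The second identity says that $\psi_r(a\cdot G)=a(q^r)\cdot\psi_r(G)$.
\end{proof}

We need two facts about plethysm with $h_k$. The first one identifies the scalar that it picks up.

\begin{Lemma} \label{lem:scalar}
Let $k\geq 1$ and $g=\gcd(\ell,k)$. Then $\Pi_\ell(h_k)$ is divisible in $\Lambda$ by $(\ell_k)_{q^g}=(1-q^\ell)/(1-q^g)$.
\end{Lemma}
\begin{proof}
The polynomial in question is the product of the $\Phi_N$ with $N\mid\ell$ and $N\nmid k$. These are distinct, monic and irreducible, so it suffices to show that $\Pi_\ell(h_k)$ vanishes when $q$ is a primitive $N$-th root of unity, for any such $N$. At such a value of $q$, we have
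\[ \sum_{n\geq 0}\Pi_\ell(h_n)\,z^n=\prod_i\prod_{j=0}^{\ell-1}(1-q^jx_iz)^{-1}=\prod_i(1-x_i^Nz^N)^{-\ell/N}, \]
and the coefficient of $z^k$ on the right is zero.
\end{proof}

The second fact is classical.

\begin{Lemma} \label{lem:leading}
Let $f\in\Lambda_m$ and $k\geq 1$. Then
\[ f[h_k]\in b\cdot h_k^m+\sum_{\mu\rhd(k^m)}A\cdot h_\mu, \]
where $b$ is the coefficient of $s_{(m)}$ in $f$ if $k$ is even, and the coefficient of $s_{(1^m)}$ in $f$ if $k$ is odd.
\end{Lemma}
\begin{proof}
We may assume that $f=s_\sigma$ for some $\sigma\vdash m$. For a complex vector space $V$ of finite dimension, $s_\sigma[h_k]$ is the character of the $\mathrm{GL}(V)$-module $\mathrm{Hom}_{S_m}\big(S^\sigma,(\mathrm{Sym}^kV)^{\otimes m}\big)$, where $S^\sigma$ is the Specht module. The character of $(\mathrm{Sym}^kV)^{\otimes m}$ is $h_k^m$. It involves only Schur functions $s_\mu$ with $\mu\unrhd(k^m)$, and $s_{(k^m)}$ occurs once.

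For $\dim V=m$, we can identify $(\mathrm{Sym}^kV)^{\otimes m}$ with the polynomials in the entries of an $m\times m$ matrix that have degree $k$ in each column. The constituent with character $s_{(k^m)}$ is then spanned by $\det^k$, on which $S_m$ acts by the $k$-th power of the sign character. So $s_\sigma[h_k]$ lies in $b\cdot s_{(k^m)}+\sum_{\mu\rhd(k^m)}\Z\,s_\mu$ with $b$ as in the statement. The claim follows on expanding the Schur functions in terms of the $h_\mu$.
\end{proof}

\begin{Lemma} \label{lem:rectangle}
For $k,m\geq 1$, there is an element
\[ F_{k,m}\in h_k^m+\sum_{\mu\rhd(k^m)}A\cdot h_\mu\qquad\text{such that}\qquad\Pi_\ell(F_{k,m})\in I_\ell(k^m)\cdot\Lambda. \]
\end{Lemma}
\begin{proof}
Let $g=\gcd(\ell,k)$ and $a=(\ell_k)_{q^g}$. As $\ell=g\ell_k$, the definition of $\gamma_{k,t}$ shows that
\[ I_\ell(k^m)=D_{\ell_k,m}(q^g). \]
Let $\Theta$ be obtained from $\Theta_{\ell_k,m}$ by substituting $q^g$ for $q$ in its coefficients. The same substitution turns $\Pi_{\ell_k}(\Theta_{\ell_k,m})$ into $\Pi_a(\Theta)$. Hence Corollary \ref{cor:theta} gives
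\begin{equation} \label{eq:Theta}
\Pi_a(\Theta)\in I_\ell(k^m)\cdot\Lambda,
\end{equation}
and $s_{(m)}$ has coefficient $1$ in $\Theta$. If $k$ is odd then we replace $\Theta$ by $\omega(\Theta)$, which preserves \eqref{eq:Theta}. In either case, $F_{k,m}=\Theta[h_k]$ has the required form by Lemma \ref{lem:leading}.

By Lemma \ref{lem:scalar}, we can write $\Pi_\ell(h_k)=a\cdot G$ with $G\in\Lambda_k$. Then Lemma \ref{lem:commute} yields
\[ \Pi_\ell(F_{k,m})=\Theta\big[\Pi_\ell(h_k)\big]=\Theta[a\cdot G]=\big(\Pi_a(\Theta)\big)[G]. \]
This lies in $I_\ell(k^m)\cdot\Lambda$ by \eqref{eq:Theta}, since $f\mapsto f[G]$ is an $A$-linear endomorphism of $\Lambda$.
\end{proof}

\begin{Theorem} \label{thm:main}
For $\ell\geq 1$ and $d\geq 0$, there are $A$-bases $\{F_\lambda\mid\lambda\vdash d\}$ and $\{G_\lambda\mid\lambda\vdash d\}$ of $\Lambda_d$ with
\[ \Pi_\ell(F_\lambda)=I_\ell(\lambda)\cdot G_\lambda\qquad\text{for all }\lambda\vdash d. \]
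\end{Theorem}
\begin{proof}
Let $F_\lambda=\prod_kF_{k,m_k(\lambda)}$, where $F_{k,0}=1$. As $\Pi_\ell$ is a ring homomorphism, Lemma \ref{lem:rectangle} shows that $\Pi_\ell(F_\lambda)$ is divisible by $\prod_kI_\ell(k^{m_k(\lambda)})=I_\ell(\lambda)$.

We have $h_\mu h_\sigma=h_{\mu\cup\sigma}$. If $\mu\unrhd\mu'$ and $\sigma\unrhd\sigma'$ then $\mu\cup\sigma\unrhd\mu'\cup\sigma'$, with equality only if $\mu=\mu'$ and $\sigma=\sigma'$. Indeed, conjugation reverses the dominance order and turns unions into sums. It follows that
\[ F_\lambda\in h_\lambda+\sum_{\mu\rhd\lambda}A\cdot h_\mu. \]
Hence the $F_\lambda$ form a basis of $\Lambda_d$, and Corollary \ref{cor:criterion} completes the proof.
\end{proof}

\begin{Remark}
For the endomorphism $\Pi_{1-q}$, bases as in Theorem \ref{thm:main} are provided by Hall--Littlewood functions, with diagonal entries $\prod_k\prod_{t\leq m_k(\lambda)}(1-q^t)$; see Chapter III in \cite{Macdonald}. Our bases are not canonical, as they depend on the coefficients $u_\mu$ in the proof of Corollary \ref{cor:theta}.
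\end{Remark}

\section{The block formula and the graded KOR formula} \label{sec:formulas}

We return to the assumption $\ell\geq 2$ and deduce the statements from the introduction.

\begin{Theorem}[Block formula] \label{thm:block}
Let $B$ be a block of $\cH_n$ of weight $d$. Then $C_B$ is equivalent over $\cA$ to the diagonal matrix with entries $I_\ell(\lambda^{(1)})$, indexed by the tuples of partitions $(\lambda^{(1)},\ldots,\lambda^{(\ell-1)})$ of total size $d$.
\end{Theorem}
\begin{proof}
By Theorem \ref{thm:main}, the elements
\[ F_{\lambda^{(1)}}\otimes h_{\lambda^{(2)}}\otimes\cdots\otimes h_{\lambda^{(\ell-1)}}\qquad\text{and}\qquad G_{\lambda^{(1)}}\otimes h_{\lambda^{(2)}}\otimes\cdots\otimes h_{\lambda^{(\ell-1)}} \]
form two $\cA$-bases of the component of degree $d$ in $\cA\otimes\Lambda_\Z^{\otimes(\ell-1)}$. With respect to these bases, the map in Corollary \ref{cor:reduction} has the required matrix.
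\end{proof}

The passage from single blocks to the whole algebra is a known counting argument, compare \cite{BessenrodtHill,ET}. We call a partition \emph{class regular} if none of its parts is divisible by $\ell$.

\begin{Theorem}[Graded KOR formula]
The graded Cartan matrix of $\cH_n$ is equivalent over $\cA$ to the diagonal matrix with entries $r_\ell(\mu)$, indexed by the class regular partitions $\mu$ of $n$.
\end{Theorem}
\begin{proof}
Let $\cP(x)=\prod_{k\geq 1}(1-x^k)^{-1}$. By Theorem \ref{thm:block}, we have a diagonal form with one entry $I_\ell(\lambda^{(1)})$ for each tuple $(\kappa,\lamb${}$da^{(1)},\ldots,\lambda^{(\ell-1)})$, where $\kappa$ is an $\ell$-core and $n=\abs{\kappa}+\ell\sum_i\abs{\lambda^{(i)}}$. As $\gamma_{k,t}=1$ when $\ell\mid k$, this entry equals $I_\ell(\sigma)$, where $\sigma$ is obtained from $\lambda^{(1)}$ by deleting all parts divisible by $\ell$. The generating function of $\ell$-cores is $\cP(x)/\cP(x^\ell)^\ell$. So for a fixed class regular $\sigma$, the number of tuples that give rise to $\sigma$ is the coefficient of $x^n$ in
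\[ x^{\ell\abs{\sigma}}\cdot\frac{\cP(x)}{\cP(x^\ell)^\ell}\cdot\cP(x^\ell)^{\ell-2}\cdot\cP(x^{\ell^2})=x^{\ell\abs{\sigma}}\cdot\prod_{k\,:\,\ell\nmid k}\frac{1-x^{\ell k}}{1-x^k}. \]
The right hand side counts the class regular partitions $\mu$ with $\lfloor m_k(\mu)/\ell\rfloor=m_k(\sigma)$ for all $k$, and these satisfy $r_\ell(\mu)=I_\ell(\sigma)$.
\end{proof}

\begin{Corollary} \label{cor:cokernel}
Let $B$ be a block of $\cH_n$ of weight $d$. Then
\[ \cok(C_B)\cong\bigoplus_{(\lambda^{(1)},\ldots,\lambda^{(\ell-1)})}\cA\big/I_\ell(\lambda^{(1)})\cA, \]
and the annihilator of this module is generated by $I_\ell(1^d)$.
\end{Corollary}
\begin{proof}
The isomorphism follows from Theorem \ref{thm:block}. By Lemma \ref{lem:orders}, the polynomial $I_\ell(\lambda)$ divides $I_\ell(1^d)$ whenever $\abs{\lambda}\leq d$, and $I_\ell(1^d)$ is itself one of the diagonal entries.
\end{proof}

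Now let $\cO$ be a discrete valuation ring with valuation $\nu$ and uniformizer $\pi$. Fix a ring homomorphism $\cA\to\cO$ under which none of the $\Phi_N(q)$ with $N\geq 2$ is sent to zero. Let $V$ be the weight space of the basic representation that corresponds to a block $B$ of weight $d$, with scalars extended to $\cO$. The Shapovalov form defines a map $c\colon V\to V^*$ with matrix $C_B$. The images $\bar V^i$ of the submodules $c^{-1}(\pi^iV^*)$ in $V/\pi V$ form the \emph{Jantzen filtration}.

\begin{Corollary} \label{cor:Jantzen}
The dimension of $\bar V^i/\bar V^{i+1}$ is the number of tuples $(\lambda^{(1)},\ldots,\lambda^{(\ell-1)})$ of total size $d$ with $\nu\big(I_\ell(\lambda^{(1)})\big)=i$. In particular,
\[ \max\big\{i\geq 0\mathrel{\big|}\bar V^i\neq 0\big\}=\nu\big(I_\ell(1^d)\big). \]
\end{Corollary}
\begin{proof}
Choose bases of $V$ and $V^*$ in which $c$ is diagonal, as in Theorem \ref{thm:block}. Then $\bar V^i$ is spanned by the images of those basis vectors whose diagonal entry has valuation at least $i$. The second claim follows from the divisibility noted in the proof of Corollary \ref{cor:cokernel}.
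\end{proof}

\begin{Remark}
For $\cO=\Z_p$ and $v\mapsto 1$, with $p\mid\ell$, the maximum in Corollary \ref{cor:Jantzen} is $d\cdot\nu(\ell)+\nu(d!)$, in accordance with \cite{Evseev}. The corollary also applies to localizations of $\F_p[v,v^{-1}]$ and to ramified extensions of $\Z_p$, which are not among the specializations mentioned in the introduction.
\end{Remark}

\section{An example} \label{sec:example}

Suppose that $\ell=2$. Then $\Pi_2$ sends $h(z)$ to $h(z)\,h(qz)$, so
\[ \Pi_2(h_1)=(1+q)\,h_1,\qquad\Pi_2(h_2)=(1+q^2)\,h_2+q\,h_1^2,\qquad\Pi_2(h_3)=(1+q)\cdot G, \]
where $G=(1-q+q^2)\,h_3+q\,h_1h_2$. We follow the construction for $m=2$. Writing $D=D_{2,2}=(1+q)^2(1+q^2)$, we have
\[ D\cdot c_{(2)}=1+q+q^2\qquad\text{and}\qquad D\cdot c_{(1,1)}=1+q^2. \]
Neither polynomial is a unit, but their difference is. So we can take $u_{(2)}=q^{-1}$ and $u_{(1,1)}=-q^{-1}$ in Corollary \ref{cor:theta}, which gives $\Theta_{2,2}=-q^{-1}D\cdot\Pi_2^{-1}(e_2)$. Applying $\omega$, we get
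\[ F_{1,2}=h_1^2-q^{-1}(1+q)^2\,h_2\qquad\text{and}\qquad\Pi_2(F_{1,2})=-q^{-1}D\cdot h_2. \]
Together with $F_{2,1}=h_2$, this shows that $\Pi_2$ is equivalent to $\diag(1,D)$ on $\Lambda_2$.

This can be compared with the algebra $\cH_4$ over $\mathbb{C}$ at parameter $-1$, which consists of one block of weight $2$. By the algorithm of \cite{LLT}, its graded Cartan matrix is
\[ \begin{pmatrix}(1+q)^2 & v(1+q)\\ v(1+q) & 1+q+q^2\end{pmatrix}. \]
The determinant is $D$. Subtracting $v$ times the first column from the second, and then adding $v$ times the first row to the second, still leaves a matrix equivalent to it; more directly, subtracting $v$ times the first row from the second produces the entry $(1+q+q^2)-q(1+q)=1$. So the matrix is indeed equivalent to $\diag(1,D)$.

Next we transport $F_{1,2}$ to the partition $(3,3)$. We have $h_2[h_3]=s_{(6)}+s_{(4,2)}$, and therefore
\[ F_{3,2}=F_{1,2}[h_3]=h_3^2-q^{-1}(1+q)^2\cdot(h_6-h_5h_1+h_4h_2). \]
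By Lemma \ref{lem:commute}, we get $\Pi_2(F_{3,2})=-q^{-1}D\cdot h_2[G]$, and $D=I_2(3,3)$ as predicted. Note that $\Pi_2(h_3^2)=(1+q)^2G^2$ is not divisible by $1+q^2$. That factor appears only after adding the terms that are higher in the dominance order.

\begin{Remark}
The diagonal entries need not be totally ordered by divisibility. For $\ell=4$ and $d=4$, we have $I_4(2,2)=\Phi_4^2\Phi_8$ and $I_4(3,1)=\Phi_2^2\Phi_4^2$.
\end{Remark}

\end{document}
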